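\documentclass[twoside]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\para}[1]{\smallskip\noindent{\bf #1}}
\newcommand{\etal}{{et~al.~}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cone}{cone}

\title{Perfect Matchings in Delaunay Graphs\\ Characterize Ellipses and Parallelograms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Delaunay graph of a planar point set with respect to a convex shape $C$ joins two points if some scaled and translated copy of $C$ contains them and no other point. For points in general position, this graph is known to have a (near-)perfect matching when $C$ is a disk or a square, but not always when $C$ is a triangle. We settle the question for all shapes: a (near-)perfect matching is guaranteed if and only if $C$ is an ellipse or a parallelogram. For every other shape there are point sets on which every matching misses a constant fraction of the points. In particular, the only $L_p$-metrics with the guarantee are $L_1$, $L_2$ and $L_\infty$.

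The proof constructs small blocking sets. It also shows that for every other shape there is a $c>0$ such that some sets of $n$ points can be blocked by $(1-c)n$ points, and some Delaunay graphs on $n$ points have no path with more than $n^{1-c}$ vertices.
\end{abstract}

\section{Introduction}\label{sec:intro}

Dillencourt~\cite{Dillencourt1990} proved that the vertices of a Delaunay triangulation can be paired up along its edges with at most one vertex left over. In other words, the triangulation has a \emph{(near-)perfect matching}. Delaunay triangulations are defined by empty disks, and much of their theory survives when the disk is replaced by another convex shape. We ask when the matching theorem survives.

A \emph{shape} is a compact convex set $C$ in the plane with nonempty interior. A \emph{homothet} of $C$ is a set $\lambda C+w$ with $\lambda>0$. For a finite point set $P$, the \emph{Delaunay graph} $G_C(P)$ has an edge $pq$ whenever some homothet meets $P$ in exactly $\{p,q\}$.

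Three shapes have been studied closely. The disk is covered by Dillencourt's theorem. For the square, \'Abrego \etal\cite{Abrego2009} found a Hamiltonian path, and hence a (near-)perfect matching. For the triangle, Babu \etal\cite{Babu2014} showed that a maximum matching can have only about $n/3$ edges. They conjectured that a (near-)perfect matching is restored if the reflected triangle is allowed as well, which gives the $\Theta_6$-graph, and Biedl \etal\cite{Biedl2019} proved a lower bound of $(3n-8)/7$ for that graph.

The proofs for the disk and the square are unrelated. The first uses angles and the second uses $4$-connectivity. One might expect both to be cases of a theorem about all norms. Our main result is that, up to affine maps, there are no further cases.

\begin{theorem}\label{thm:main}
Let $C$ be a shape.
\begin{enumerate}
\item[(a)] If $C$ is an ellipse or a parallelogram, then $G_C(P)$ has a (near-)perfect matching for every $P$ in general position.
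\item[(b)] Otherwise there is a constant $c=c(C)>0$ such that, for every sufficiently large $n$, there is a set $P$ of $n$ points for which every matching of $G_C(P)$ has at most $(1/2-c)n$ edges.
\end{enumerate}
\end{theorem}

In part~(a), general position means that no three points are collinear, no four lie on the boundary of a homothet, and no two lie on a line parallel to a side of $C$. This part follows from~\cite{Dillencourt1990,Abrego2009} by an affine map. Our contribution is part~(b). It applies to every $L_p$-ball with $p\notin\{1,2,\infty\}$, to every regular polygon except the square, and to shapes arbitrarily close to a disk or a square. We assume no symmetry, smoothness or strict convexity.

Our starting point is the connection between matchings and blocking sets developed by Aichholzer \etal\cite{Aichholzer2013} and Biedl \etal\cite{Biedl2019}. A set $B$ \emph{blocks} $P$ if every homothet that contains two points of $P$ has a point of $B$ in its interior. Then $P$ is independent in $G_C(P\cup B)$, so no matching has more than $|B|$ edges. For ellipses and parallelograms it follows that $|B|\ge|P|-1$ whenever $P\cup B$ is in general position. Our second result says that all other shapes violate this bound by a constant factor, and that their Delaunay graphs can be very far from having a Hamiltonian path.

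\begin{theorem}\label{thm:blocking}
If a shape $C$ is neither an ellipse nor a parallelogram, then there is a constant $c>0$ with the following properties.
\begin{enumerate}
\item[(a)] For every sufficiently large $n$, some set of $n$ points is blocked by at most $(1-c)n$ points.
\item[(b)] For infinitely many $n$, there is a set $P$ of $n$ points such that every path in $G_C(P)$ has at most $n^{1-c}$ vertices.
\end{enumerate}
\end{theorem}

All our examples keep their properties under small perturbations of the points, so they meet any of the usual general position assumptions. They also work if the definition of an edge allows further points on the boundary of the homothet.

The $\Theta_6$-graph uses two shapes, so Theorem~\ref{thm:main} neither proves nor refutes the conjecture of Babu \etal It does show that the conjecture is not a case of a general fact about a shape and its point reflection, because a centrally symmetric shape is a translate of its reflection.

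The proof has two halves. The first half, in Sections~\ref{sec:substitution} and~\ref{sec:spreading}, amplifies a small defect. Suppose that $k$ points are blocked by $k-1$ points and that a blocker sticks out of their convex hull. A tiny copy of this configuration counts as one point, but behaves like a blocker towards homothets that approach it from certain directions. Given a suitable first set of such directions, we nest copies inside each other to enlarge it, until copies can be placed side by side with no blockers between them. The second half finds a configuration with which to start. For shapes with a corner, five points suffice unless the shape is a parallelogram (Section~\ref{sec:corner}). For smooth shapes, seven points suffice unless the shape satisfies a classical theorem about two circles, and this forces it to be an ellipse (Section~\ref{sec:smooth}). Section~\ref{sec:bounds} completes the proofs.

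\subsection{Background}\label{subsec:background}

\para{Convex Distance Delaunay Graphs.}
The graphs $G_C(P)$ are dual to the Voronoi diagrams of Chew and Drysdale~\cite{ChewDrysdale1985}. For every shape they are plane spanners~\cite{Bose2010} and contain a minimum spanning tree for a suitable distance~\cite{Aurenhammer2014}. Theorem~\ref{thm:main} shows that matchings behave quite differently from these properties.

\para{Matchings and Hamiltonicity.}
Dillencourt derived his theorem from a toughness bound, of which Biniaz~\cite{Biniaz2019} gave a short proof. Even for the disk, a Hamiltonian cycle need not exist~\cite{Dillencourt1987}. The closest work on general shapes is by Bose \etal\cite{Bose2020}. They constructed non-Hamiltonian Delaunay graphs for a family of regular polygons, and showed that every shape gives a Hamiltonian graph if the homothets may contain a sufficiently large constant number of other points. For the triangle, allowing two other points suffices for a (near-)perfect matching~\cite{Biniaz2015}.

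\para{Blocking Sets.}
Blocking sets come from the witness graphs of Aronov \etal\cite{Aronov2011}. For the disk, Aichholzer \etal\cite{Aichholzer2013} proved that $n-1$ blockers are necessary, and Biniaz~\cite{Biniaz2019} raised this to $n$ in general position. For the triangle, about $n/2$ blockers are sometimes enough~\cite{Biniaz2015}. For $\Theta_6$-graphs, Biedl \etal\cite{Biedl2019} showed that the lower bound $n-1$ is equivalent to the existence of (near-)perfect matchings.

\para{Characterizations of Ellipses.}
Let two circles meet in $x$ and $y$. Let a line through $x$ meet them again in $a$ and $a'$, and a line through $y$ in $b$ and $b'$. \emph{Reim's theorem}, a limiting case of Miquel's theorem, says that $ab$ is parallel to $a'b'$. The idea that Miquel's theorem singles out the Euclidean norm goes back to Asplund and Gr\"unbaum~\cite{Asplund1960}. We need a local statement of this kind without central symmetry, and we prove it directly.

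\subsection{Preliminaries}\label{subsec:prelim}

Fix a shape $C$. We orient $\partial C$ and the circle of unit vectors counterclockwise. The words \emph{before}, \emph{after}, \emph{first} and \emph{last} refer to this orientation.

\para{Notation.}
For a closed convex set $H$ and $x\in H$, let $N_H(x)$ be the set of outer unit normals of $H$ at $x$. It is empty if $x\in\inte H$. For $x\in\partial C$, the set $N(x)=N_C(x)$ is a closed arc of length less than $\pi$. The point $x$ is \emph{smooth} if this arc is a single vector, and a \emph{corner} otherwise. The tangent cone at $x$ is
\[T(x)=\{v:\ip v\nu\le0\text{ for all }\nu\in N(x)\}.\]
For a unit vector $\mu$, the \emph{face} $F(\mu)$ is the set of points of $C$ that maximize $\ip\cdot\mu$. It is a point or a segment, and in the second case we call it a \emph{side}. There are at most countably many corners and sides. We use the following standard fact:
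\begin{equation}\label{eq:normals}
\text{as $y\in\partial C$ tends to $x$ from before (after), $N(y)$ tends to the first (last) vector of $N(x)$.}
\end{equation}

Let $\Sigma$ be the set of unit vectors that are not interior to any arc $N(x)$. It is closed and contains both ends of every $N(x)$. The components of its complement, which we call \emph{gaps}, are the interiors of the arcs $N(c)$ of the corners $c$. Thus $\Sigma$ is the whole circle if $C$ is smooth, and consists of the normals of the sides if $C$ is a polygon.

For $\mu\in\Sigma$, let $\mu^-$ be the first normal at the first point of $F(\mu)$, and let $\mu^+$ be the last normal at its last point. If a gap ends at $\mu$, then $\mu^-$ is the other end of that gap, and otherwise $\mu^-=\mu$. The symmetric statement holds for $\mu^+$.

A unit vector $u$ is \emph{generic} if it is not perpendicular to a side, to a one-sided tangent at a corner, or to a line through two corners. Only countably many vectors are not generic. Given a generic $u$, we call $\ip\cdot u$ the \emph{height}. Then $C$ has a unique \emph{top} point and a unique \emph{bottom} point. At each height strictly between them, $C$ has a \emph{chord} perpendicular to $u$. Its endpoints vary continuously with the height, and at least one of them is smooth.

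\para{Properties of Homothets.}
Seen from a tiny cluster of points, a homothet looks unbounded, so we include limits. A \emph{range} is a set with at least two points that is a limit of homothets of $C$. Limits are taken in the sense of Kuratowski, under which the closed subsets of the plane form a compact metrizable space.

\begin{lemma}\label{lem:ranges}
\begin{enumerate}
\item[(a)] Let $H_n$ be ranges containing points $p_n\to p$ and $p_n'\to p'\ne p$. Then a subsequence converges to a range $H$ that contains $p$ and $p'$. Along this subsequence, every compact subset of $\inte H$ eventually lies in $\inte H_n$.
\item[(b)] Every range is a homothet, a translate of some $T(x)$, a half-plane whose outer normal is an end of some $N(x)$, or the whole plane. Every translate of $T(x)$ is a range.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (a) is compactness. For the second, enclose a point of $\inte H$ in a small triangle inside $H$, and approximate the vertices by points of $H_n$.

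For (b), let homothets $H_n$ converge to a range $H$. If their scale factors have a bounded subsequence, then $H$ is a homothet. Otherwise, unless $H$ is the whole plane, we can pass to a subsequence and choose a bounded sequence of points of $\partial H_n$ whose preimages on $\partial C$ converge to some $x$. In any fixed large disk, $\partial H_n$ is the image of a part of $\partial C$ that shrinks to $x$. By~\eqref{eq:normals}, the normals before and after $x$ converge uniformly to the two ends of $N(x)$. If the images of $x$ have a bounded subsequence, then $H$ is a translate of $T(x)$. Otherwise only one of the two branches meets the disk, and $H$ is a half-plane. Finally, enlarging $C$ about $x$ gives $T(x)$ in the limit.
\end{proof}

\begin{lemma}\label{lem:position}
Let $u$ be generic, and let $p\neq p'$ be points of equal height on the boundary of a range $H$. Then one of the following holds.
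\begin{enumerate}
\item[(a)] $H$ is a homothet, and $pp'$ is the image of a chord of $C$.
\item[(b)] $H$ is a translate of $T(t)$, where $t$ is the top or bottom point, and the normals of $H$ at $p$ and at $p'$ are the two (possibly equal) ends of $N(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $H$ is a homothet, then (a) holds because no side is perpendicular to $u$. If $H$ is a half-plane, its normal is $\pm u$, and by genericity it is the normal at a smooth point. If $H$ is a translate of $T(c)$ for a corner $c$, then by genericity $p$ and $p'$ do not lie on the same closed boundary ray. So $pp'$ cuts off the apex, and $u$ or $-u$ belongs to $N(c)$.
\end{proof}

The next two lemmas certify that a pair of points is blocked. The first is a form of the well-known fact that homothets are pseudo-disks. Two segments \emph{cross} if they meet in a single point interior to both.

\begin{lemma}\label{lem:crossing}
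Suppose that the segments $pp'$ and $bb'$ cross, and that some homothet $H$ has $b,b'$ in its interior and contains neither $p$ nor $p'$. Then every range that contains $p$ and $p'$ has $b$ or $b'$ in its interior.
\end{lemma}

\begin{proof}
Suppose that a range $H'$ violates this. After perturbing the four points, we have $p,p'\in\inte H'$ and $b,b'\notin H'$. We may then replace $H'$ by a homothet. Now $b,b'\in H\setminus H'$ and $p,p'\in H'\setminus H$, so by symmetry assume that $H'$ is at least as large as $H$. The difference $g=h_{H'}-h_H$ of the support functions is a nonnegative multiple of $h_C$ plus a linear function. Hence $\{g<0\}$ is a convex cone without the origin, and meets the unit circle in an arc.

Choose a unit vector $\nu$ with $\ip b\nu>h_{H'}(\nu)$. Then $g(\nu)<0$, and $b$ is the unique vertex of the convex quadrilateral $bpb'p'$ that maximizes $\ip\cdot\nu$. Doing the same at the other vertices gives four vectors in cyclic order on which $g$ has the signs $-,+,-,+$. This is a contradiction.
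\end{proof}

\begin{lemma}\label{lem:cone}
Let $p,b,p'$ be non-collinear, and let $K=\cone(p-b,p'-b)$. If a convex set contains $p$, $p'$ and a point $c$ with $p,p'\in c+K$, then it contains $b$.
\end{lemma}

\begin{proof}
Take affine coordinates with $b=(0,0)$, $p=(1,0)$ and $p'=(0,1)$. Both coordinates of $c$ are at most $0$, so $b$ lies in the triangle $pp'c$.
\end{proof}

\section{Building Blocking Sets by Substitution}\label{sec:substitution}

A \emph{pattern} $X=(P_X,B_X)$ is a pair of disjoint finite sets, whose points we call \emph{sites} and \emph{blockers}. It is \emph{blocked} if every range that contains two sites has a blocker in its interior. It is \emph{good} if it is blocked and has more sites than blockers. A blocked pattern stays blocked under all sufficiently small perturbations. Indeed, by Lemma~\ref{lem:ranges}(a), violating ranges for smaller and smaller perturbations would have a violating range for $X$ as a limit.

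A pattern \emph{shields} a set $N$ of unit vectors if for every site $p$ there is a blocker $b$ with
\[\ip{b-p}\nu<0\quad\text{for all }\nu\in N.\]
Informally, a large homothet cannot reach a site with a boundary point whose normals are $N$ without first covering a blocker. Every pattern with a blocker shields the empty set.

For patterns $X,Y$ and a small $\eps>0$, let $X*_\eps Y$ be obtained by replacing each site of $X$ with a copy of $Y$ scaled by $\eps$. Its sites are $P_X+\eps P_Y$, and its blockers are $B_X\cup(P_X+\eps B_Y)$.

\begin{lemma}\label{lem:substitution}
Let $X$ be a pattern and $Y$ a blocked pattern. Suppose that whenever a range $H$ contains two sites $p,p'$ of $X$ and has no blocker of $X$ in its interior, $Y$ shields $N_H(p)$ or $N_H(p')$. Then $X*_\eps Y$ is blocked for all sufficiently small $\eps$.
\end{lemma}

\begin{proof}
Two sites in the same copy of $Y$ are blocked within that copy. So if the lemma fails, there are distinct $p,p'\in P_X$, sites $q,q'\in P_Y$, numbers $\eps_n\to0$, and ranges $H_n$ that contain $p+\eps_nq$ and $p'+\eps_nq'$ but have no blocker of $X*_{\eps_n}Y$ in their interior. By Lemma~\ref{lem:ranges}(a), we may assume that they converge to a range $H$ that contains $p,p'$ and has no point of $B_X$ in its interior.

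Say that $Y$ shields $N_H(p)$, and let $b\in B_Y$ be the blocker that this provides for $q$. Then $p+\tau(b-q)\in\inte H$ for some $\tau>0$. Hence $p+\eps_nq+\tau(b-q)\in\inte H_n$ for large $n$. Once $\eps_n<\tau$, convexity puts the blocker $p+\eps_nb$ in $\inte H_n$, a contradiction.
\end{proof}

We now come to the central definition. A closed arc of unit vectors, possibly a single vector, is \emph{safe} if some good pattern shields it. A point $x\in\partial C$ is \emph{safe} if $N(x)$ is safe. Note that both ends of $N(c)$ may be safe for a corner $c$ without $c$ being safe.

\begin{lemma}\label{lem:safe}
\begin{enumerate}
\item[(a)] Any finitely many safe arcs are shielded by a single good pattern.
\item[(b)] The set of safe vectors is open. If $x\in\partial C$ is safe, then a single good pattern shields $N(y)$ for all $y$ near $x$. If the first (last) vector of $N(x)$ is safe, then a single good pattern shields this vector and $N(y)$ for all $y$ slightly before (after) $x$.
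\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be good. The hypothesis of Lemma~\ref{lem:substitution} holds vacuously, so $X*_\eps Y$ is blocked. Its sites outnumber its blockers by $|P_X|(|P_Y|-|B_Y|)-|B_X|\ge1$. It shields every arc that $Y$ shields. For small $\eps$, it also shields any one given closed arc that $X$ shields. Now (a) follows by induction.

A pattern that shields a closed arc also shields a neighborhood of that arc, because the inequalities are strict. Together with~\eqref{eq:normals}, this gives (b).
\end{proof}

We have two ways to produce safe arcs. Both use a blocker that sticks out between two sites. The first needs only a corner.

\begin{lemma}\label{lem:free}
Let $c$ be a corner.
\begin{enumerate}
\item[(a)] If the outer normals of a triangle $pbp'$ at $b$ all lie in the interior of $N(c)$, then every range that contains $p$ and $p'$ has $b$ in its interior.
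\item[(b)] If a closed arc $N$ lies in the interior of $N(c)$, then $-N$ is safe.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis of (a) implies $T(c)\subseteq\cone(p-b,p'-b)$. So every homothet that contains $p$ and $p'$ contains $b$, by Lemma~\ref{lem:cone} applied to the image of $c$. Since the hypothesis is stable under perturbation of $p,b,p'$, every range that contains $p$ and $p'$ contains a neighborhood of $b$.

For (b), choose such a triangle so that $N$ lies in the interior of its normal arc at $b$. Then $(\{p,p'\},\{b\})$ is good and shields $-N$.
\end{proof}

The second way lets safe points take the place of the corner. Let $u$ be generic, let $t$ be the top point, and let $xz$ be a chord. The \emph{cap} above $xz$ is \emph{safe} if
\begin{enumerate}
\item[(i)] at least one end of $N(t)$ is safe, and
\item[(ii)] every chord at or above $xz$ has a safe endpoint.
\end{enumerate}
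In that case a single good pattern $Y$ witnesses (i) and all instances of (ii). To see this, use Lemma~\ref{lem:safe}(b). A pattern for (i) handles all chords close to $t$, and a pattern for one chord handles all nearby chords. By compactness, finitely many patterns suffice, and Lemma~\ref{lem:safe}(a) combines them.

\begin{lemma}\label{lem:cap}
Suppose that the cap above $xz$ is safe. Let $y\in C$ be strictly above $xz$, and let $N$ be a closed arc with $\ip{y-x}\nu>0$ and $\ip{y-z}\nu>0$ for all $\nu\in N$. Then $-N$ is safe. In particular, if a face $F(\mu)$ lies strictly above $xz$, then $-\mu$ is safe.
\end{lemma}

\begin{proof}
After a small move we may assume that $y\in\inte C$. Choose $b$ in the interior of the triangle $xyz$, so close to $y$ that $X=(\{x,z\},\{b\})$ shields $-N$. Let $Y$ witness that the cap is safe. For small $\eps$, the pattern $X*_\eps Y$ shields $-N$ and has more sites than blockers. It remains to check the hypothesis of Lemma~\ref{lem:substitution}.

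Let $H$ be a range with $x,z\in H$ and $b\notin\inte H$. Then $y\notin H$. If $x$ or $z$ is interior to $H$, its set of normals is empty and we are done. Otherwise Lemma~\ref{lem:position} applies. If $xz$ is the image of a chord at or above $xz$, or if $H$ is a translate of the tangent cone at the top, then we are done by the choice of $Y$. We show that the other two cases imply $y\in H$.

Let $K=\cone(x-y,z-y)$. Every point of $C$ below $xz$ lies in $y+K$, because the segment from it to $y$ meets $xz$. So if the homothety $\varphi$ with $\varphi(C)=H$ maps a lower chord to $xz$, then $x,z\in\varphi(y)+K$, and Lemma~\ref{lem:cone} gives $y\in H$. Finally, let $H$ be a translate of $T(t')$, where $t'$ is the bottom point. Then $H$ contains $c=x+s(y-t')$ for all $s\ge0$. Since $y\in\inte C$, we have $t'-y\in\inte K$. Hence $x,z\in c+K$ for large $s$, and again $y\in H$.
\end{proof}

\section{From One Direction to All Directions}\label{sec:spreading}

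We first show that safety passes from the points next to a face to the opposite direction.

\begin{lemma}\label{lem:step}
Let $\mu\in\Sigma$. Then $-\mu$ is safe if either
\begin{enumerate}
\item[(a)] $\mu^-$ is safe, or
\item[(b)] $\mu^-=\mu$ and all points slightly before $F(\mu)$ are safe.
\end{enumerate}
The same holds with $\mu^+$ and ``after''.
\end{lemma}

\begin{proof}
Let $s$ be the first point of $F(\mu)$. In both cases there is a point $x$ slightly before $s$ such that all points of the boundary arc $[x,s)$ are safe. In case (a) this follows from Lemma~\ref{lem:safe}(b). Choose a generic $u$ slightly before $\mu$. If $u$ is close enough to $\mu$, then $x$ is strictly lower than all of $F(\mu)$, it is not the bottom point, and the top point $t$ lies on the arc $(x,s]$.

Every chord at or above $x$ has an endpoint on $[x,t)$, and this endpoint is safe. If $t\ne s$, then $t$ is safe. If $t=s$, then $u\in N(s)$ and so $\mu^-\ne\mu$. We are then in case (a), and the end $\mu^-$ of $N(t)$ is safe. Thus the cap above the chord through $x$ is safe, and Lemma~\ref{lem:cap} applies.
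\end{proof}

Call a unit vector $\mu$ \emph{clear} if each of $\mu$ and $-\mu$ is safe or lies outside $\Sigma$. The set of clear vectors is open and symmetric. By Lemma~\ref{lem:free}(b),
\begin{equation}\label{eq:clear}
\text{if $\mu\notin\Sigma$ or $-\mu\notin\Sigma$, then $\mu$ is clear.}
\end{equation}

\begin{lemma}\label{lem:spreading}
If some vector of $\Sigma$ is clear, then every vector of $\Sigma$ is safe.
\end{lemma}

\begin{proof}
It suffices to show that all unit vectors are clear, so suppose they are not. The components of the set of clear vectors are then open arcs. By~\eqref{eq:clear}, their ends lie in $\Sigma\cap-\Sigma$.

\smallskip\noindent\emph{Claim. If a component $J$ meets $\Sigma$ and $\delta$ is an end of $J$, then $-\delta$ is safe.}

\smallskip
By symmetry, let $\delta$ be the last end of $J$. If $\delta^-\ne\delta$, then the arc $(\delta^-,\delta)$ is a gap. Since $J$ meets $\Sigma$, it contains $\delta^-$. So $\delta^-$ is safe, and Lemma~\ref{lem:step}(a) proves the claim.

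Now let $\delta^-=\delta$. By Lemma~\ref{lem:step}(b) and~\eqref{eq:normals}, it suffices to find an open arc $I$ that ends at $\delta$ such that every closed arc $N\subset I$ is safe. Put $\mu=-\delta$. If a gap ends at $\mu$, then Lemma~\ref{lem:free}(b) provides $I$. Otherwise, let $s$ be the first point of $F(\mu)$. The normals at points approaching $s$ from before tend to $\mu$ without reaching it. Fix $x$ before $s$, so close to $s$ that all normals on $[x,s)$ lie in $-J$ and within angle $\pi/2$ of $\mu$. Since $\ip{s-x}\mu>0$, we can choose $I$ of length less than $\pi/2$ such that $\ip{s-x}\nu>0$ for all $\nu\in-I$.

Given a closed arc $N\subset I$, choose $y\in(x,s)$ so close to $s$ that $\ip{y-x}\nu>0$ for all $\nu\in-N$, and that $N(y)$ comes strictly after $-N$. For $\nu\in-N$, the function $\ip\cdot\nu$ then decreases strictly along the boundary from $y$ to $s$. Hence $\ip{y-z}\nu>0$ for every $z\in(y,s)$. This boundary arc is not a segment, so we can choose $z$ such that the line $xz$ has a generic normal, which we take to point towards $y$. The cap above $xz$ is safe: every vector of $\Sigma\cap-J$ is safe, and every chord has a smooth endpoint. By Lemma~\ref{lem:cap}, $N$ is safe. This proves the claim.

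\smallskip
By hypothesis, some component $J=(\delta_1,\delta_2)$ meets $\Sigma$. By the claim, $-\delta_1$ and $-\delta_2$ are safe. If $-J$ also meets $\Sigma$, then the claim shows that $\delta_2$ is safe. Otherwise $-J$ is a gap, so $(-\delta_2)^-=-\delta_1$, and $\delta_2$ is safe by Lemma~\ref{lem:step}(a). In both cases $\delta_2$ is clear, a contradiction.
\end{proof}

Once all of $\Sigma$ is safe, we no longer need blockers between the copies.

\begin{lemma}\label{lem:copies}
If every vector of $\Sigma$ is safe, then there are integers $k>\ell\ge1$ such that for every $m\ge1$ there is a blocked pattern with $mk$ sites and $m\ell$ blockers.
\end{lemma}

\begin{proof}
Fix a generic $u$ and a chord. All smooth points are safe, so the caps on both sides of the chord are safe, with respect to $u$ and $-u$ respectively. Let a single good pattern $Y$ witness both, and put $k=|P_Y|$ and $\ell=|B_Y|$. Let $X$ consist of $m$ sites of equal height and no blockers. By Lemma~\ref{lem:position}, the hypothesis of Lemma~\ref{lem:substitution} holds. Hence $X*_\eps Y$ is blocked for small $\eps$.
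\end{proof}

It remains to find one clear vector in $\Sigma$. This is where the two exceptional shapes appear.

\section{Shapes with a Corner}\label{sec:corner}

In this section, $C$ has a corner and is not a parallelogram. If $\Sigma\ne-\Sigma$, then $\Sigma$ contains a clear vector by~\eqref{eq:clear}. So we assume for the rest of the section that $\Sigma=-\Sigma$. The corners then come in \emph{opposite pairs} $c,c'$ with $N(c')=-N(c)$.

For a corner $c$, let $K_c$ be the open cone spanned by the interior of $N(c)$, rotated by a right angle. Thus $K_{c'}=-K_c$, and a supporting line with a direction in $K_c$ touches $C$ only at $c$ or $c'$.

\begin{lemma}\label{lem:face}
There are a point $o\in\inte C$, a corner $c$ and a vector $\mu\in\Sigma$ with $F(\mu)\subset o+K_c$.
\end{lemma}

\begin{proof}
First let $C$ be a polygon. It has $2m$ sides in parallel pairs, and $m\ge3$ because $C$ is not a parallelogram. The $2m$ cones $K_c$ lie between consecutive side directions and partition the plane, up to their boundary rays. Fix a vertex $v$. The cone $-T(v)$ contains $m-1\ge2$ of these cones. Choose $o\in\inte C$ close to $v$, such that every vertex lies in one of the open cones $o+K_c$. The set $C\cap(o-T(v))$ is contained in the small parallelogram $(v+T(v))\cap(o-T(v))$, so it contains no vertex other than $v$. Hence one of the cones $o+K_c$ contains no vertex. Another one must then contain two vertices, and therefore a whole side.

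Now suppose that $C$ has infinitely many extreme points. We claim that they have an accumulation point $w$ that does not belong to some opposite pair $c,c'$. If there are at least two pairs, then any accumulation point works. If there is only one pair, take any other extreme point. It is an accumulation point because an isolated extreme point is a corner.

A line through $w$ with a direction in $K_c$ does not support $C$, so it contains a point $o\in\inte C$. After exchanging $c$ and $c'$ if necessary, we have $w\in o+K_c$. The boundary arc inside $o+K_c$ then contains three extreme points $e_1,e_2,e_3$ in this order. If $\mu$ is an end of $N(e_2)$, then $F(\mu)$ lies in the arc $[e_1,e_3]$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.5,
 site/.style={circle,draw,fill=white,inner sep=1.4pt},
 blk/.style={circle,fill=black,inner sep=1.5pt}]
\draw[fill=black!8] (1,0)--(0.5,0.866)--(-0.5,0.866)--(-1,0)--(-0.5,-0.866)--(0.5,-0.866)--cycle;
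\draw[dashed] (-0.95,0.845)--(0,-0.8)--(0.95,0.845);
\draw (0,-0.8)--(0,0.78);
\draw[dotted] (-0.74,0.61)--(0.74,0.61);
\node[blk,label=above:$b$] at (0,0.78) {};
\node[blk,label=25:$o$] at (0,-0.8) {};
\node[site,label=left:$p$] at (-0.74,0.61) {};
\node[site,label=right:$p'$] at (0.74,0.61) {};
\node[site,label=right:$q$] at (0,-1.2) {};
\node at (0,-1.55) {(a)};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=1.05,
 site/.style={circle,draw,fill=white,inner sep=1.4pt},
 blk/.style={circle,fill=black,inner sep=1.5pt}]
\draw[dotted] (-0.45,1.2)--(0,1.5)--(0.45,1.2);
\draw (-2.25,0)--(-0.45,1.2)--(0.45,1.2)--(2.85,-0.4)--cycle;
\draw[dashed] (-1.2,0.7)--(1.2,0.7);
\node[above] at (0,1.5) {$z$};
\node[site,label=135:$a$] at (-2.25,0) {};
\node[blk,label=135:$x$] at (-1.2,0.7) {};
\node[site,label=135:$a'$] at (-0.45,1.2) {};
\node[blk,label=45:$b'$] at (0.45,1.2) {};
\node[site,label=45:$y$] at (1.2,0.7) {};
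\node[blk,label=45:$b$] at (2.85,-0.4) {};
\node[site,label=above:$q$] at (4.6,0.35) {};
\node at (0.8,-1.5) {(b)};
\end{tikzpicture}
\caption{The two starting patterns, with sites in white and blockers in black. (a)~The pattern of Lemma~\ref{lem:five} for a regular hexagon. (b)~A sketch of the pattern of Lemma~\ref{lem:seven} before perturbation. Each of $axyb$ and $xa'b'y$ is inscribed in a homothet, and $q$ is far away.}
\label{fig:patterns}
\end{figure}

\begin{lemma}\label{lem:five}
Some vector of $\Sigma$ is safe.
\end{lemma}

\begin{proof}
Take $o,c,\mu$ from Lemma~\ref{lem:face}; see Figure~\ref{fig:patterns}(a). Choose two rays from $o$ with directions in $K_c$ such that $F(\mu)$ lies strictly between them. Place $p$ and $p'$ on these rays, just outside $C$. Place $b\in\inte C$ between the rays, so close to $F(\mu)$ that $\ip b\mu$ exceeds $\ip p\mu$, $\ip{p'}\mu$ and $\ip o\mu$. Place $q$ so that $o$ is interior to the segment $qb$. The pattern $(\{p,p',q\},\{o,b\})$ shields the vector $-\mu\in\Sigma$.

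We check that it is blocked. The segments $pp'$ and $ob$ cross, so Lemma~\ref{lem:crossing} with $H=C$ handles the pair $p,p'$. Both $o-q$ and $p-o$ lie in $K_c$. Hence the normal arc of the triangle $qop$ at $o$ lies in the interior of $N(c)$ or of $N(c')$, and Lemma~\ref{lem:free}(a) handles the pair $q,p$. The pair $q,p'$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:corner-clear}
Some vector of $\Sigma$ is clear.
\end{lemma}

\begin{proof}
Suppose not. Then there is no $\mu\in\Sigma$ for which both $\mu$ and $-\mu$ are safe. By Lemma~\ref{lem:step}(a), every safe $\mu\in\Sigma$ therefore satisfies $\mu^-\ne\mu\ne\mu^+$, which means that it is isolated in $\Sigma$.

Let $\mu_0\in\Sigma$ be safe, and put $\mu_1=\mu_0^+$. Since $\mu_1^-=\mu_0$, Lemma~\ref{lem:step} shows that $-\mu_1$ is safe. So $-\mu_1$ is isolated, and hence so is $\mu_1$. Put $\mu_2=\mu_1^+$. Since $(-\mu_2)^-=-\mu_1$, the vector $\mu_2$ is safe and isolated as well. Thus the faces $S_i=F(\mu_i)$ are three consecutive sides $v_0v_1$, $v_1v_2$, $v_2v_3$ whose endpoints are corners. All points interior to $S_0$ or $S_2$ are safe. We have $v_0\ne v_3$, because a triangle does not satisfy $\Sigma=-\Sigma$.

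Choose a generic $u$ so close to $\mu_1$ that the top point is $v_1$ or $v_2$, and that $v_0$ and $v_3$ are lower than both of these. The heights of $v_0$ and $v_3$ differ, and by symmetry we assume that $v_0$ is higher. Fix a chord at a height strictly between them.

The cap above this chord is safe. One end of the normal arc at the top is $\mu_0$ or $\mu_2$. A chord of the cap that is lower than $v_2$ has an endpoint interior to $S_2$, and every other chord of the cap has an endpoint interior to $S_0$. Since $S_0$ lies strictly above the fixed chord, Lemma~\ref{lem:cap} shows that $-\mu_0$ is safe. This is a contradiction.
\end{proof}

\section{Smooth Shapes}\label{sec:smooth}

In this section, $C$ has no corner. Then $\Sigma$ is the whole circle, and $\mu^-=\mu$ for all $\mu$. By Lemma~\ref{lem:step}, every safe vector is clear. We show that a safe vector exists unless $C$ is an ellipse.

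Let $C$ contain the disk with center $o$ and radius $r$, and put $\theta=\arctan(r/\operatorname{diam}C)$. A \emph{narrow quadrilateral} consists of four points $a,x,y,b$ in counterclockwise order on $\partial C$ with two properties: the path $axyb$ turns left at each of $x$ and $y$ by an angle in $(0,\theta)$, and neither $ax$ nor $yb$ is parallel to a side of $C$. In a circle, the directions of three sides of an inscribed quadrilateral determine the direction of the fourth. Any failure of this rule gives us what we need.

\begin{lemma}\label{lem:seven}
Suppose that two narrow quadrilaterals agree in the oriented directions of $ax$, $xy$ and $yb$, but their sides $ab$ are not parallel. Then some vector is safe.
\end{lemma}

\begin{proof}
For either quadrilateral, let $z$ be the intersection of the lines $ax$ and $by$; see Figure~\ref{fig:patterns}(b). The two triangles $xzy$ are homothetic, and their angles at $x$ and $y$ are less than $\theta$.

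\smallskip\noindent\emph{Step 1: a second homothet.}
We find a homothet $H'$ with $x,y\in\partial H'$ and $z\notin H'$, such that all three sides of the triangle $xzy$ meet $\inte H'$.

Regard $xy$ as horizontal, with $z$ above it. On each horizontal chord through the interior of $C$, erect a triangle homothetic to $xzy$. For the chord through $o$, the apex lies in $C$ by the choice of $\theta$. For chords near the top face, the apex lies outside $C$. This is clear if the top face is a side. If it is a point, it holds because the tangents at the endpoints of the chord become horizontal. So there is a highest chord whose apex lies in $C$. The two sloping sides of its triangle meet $\inte C$, since they are not parallel to a side of $C$. The same is true for a slightly higher chord, whose apex lies outside $C$. Mapping this chord to $xy$ gives $H'$.

Let $xz$ and $yz$ leave $H'$ at $a'$ and $b'$. We use the same chord of $C$ for both quadrilaterals, so the direction of $a'b'$ is the same for both. Hence, for one of them, $ab$ is not parallel to $a'b'$. We keep that one. The quadrilateral $aa'b'b$ is convex, and the lines $ab$ and $a'b'$ meet at a point $w$. After exchanging the names $a,x,a'$ with $b,y,b'$ if necessary, $a$ lies between $w$ and $b$, and $a'$ lies between $w$ and $b'$.

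\smallskip\noindent\emph{Step 2: a perturbation.}
We move the six points slightly to achieve the following:
\begin{enumerate}
\item[(i)] $x,b\in\inte C$ and $a,a',y\notin C$;
\item[(ii)] $x,b'\in\inte H'$ and $a',y\notin H'$;
\item[(iii)] the line $aa'$ strictly separates $x$ from $y,b,b'$, and the points $a,a',y$ lie strictly on one side of the line $bb'$.
\end{enumerate}
The open segments $ax$ and $by$ lie in $\inte C$, and the open segments $xa'$, $yb'$ and $xy$ lie in $\inte H'$. First move $a,a'$ away from $x$ along their line, and move $b,b'$ towards $y$ along theirs. These four points now satisfy (i) and (ii). Next translate all four by a much smaller positive multiple of $y-x$, which gives (iii). Finally, by an even smaller amount, move $x$ into $\inte C\cap\inte H'$ and move $y$ out of $C\cup H'$. The former is possible because the open segment $xy$ lies in $C\cap\inte H'$. The latter is possible because its extension beyond $y$ misses $H'\cup\inte C$.

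The segment $xb$ crosses both $ay$ and $aa'$, and the segment $xb'$ crosses $a'y$. By Lemma~\ref{lem:crossing}, every range that contains two of $a,a',y$ has one of $x,b,b'$ in its interior.

\smallskip\noindent\emph{Step 3: a fourth site.}
Let $w$ again denote the intersection of the lines $ab$ and $a'b'$. The points $a,a',y$ lie in the triangle $wbb'$, but not on $bb'$. So the rays from these points in the direction $d=(b-w)+(b'-w)$ pass through interior points of the segment $bb'$. By (iii), some half-plane has $b,b'$ in its interior and misses $a,a',y$. Since $C$ is smooth, this half-plane is a limit of homothets, and so some homothet $H''$ has the same properties. Put $q=w+Md$ with $M$ large. Then $q\notin H''$, and the segments from $q$ to $a,a',y$ all cross $bb'$. By Lemma~\ref{lem:crossing}, the pattern $(\{a,a',y,q\},\{x,b,b'\})$ is good.

The blocker $x$ lies strictly on one side of the line $aa'$, and all four sites lie in the opposite closed half-plane. So the pattern shields a normal vector of this line.
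\end{proof}

\begin{lemma}\label{lem:ellipse}
Suppose that in every narrow quadrilateral, the oriented directions of $ax$, $xy$ and $yb$ determine the direction of $ab$. Then $C$ is an ellipse.
\end{lemma}

\begin{proof}
First we show that $C$ has no side. Otherwise choose $x$ and $y$ interior to a side $S$, and complete them to a narrow quadrilateral with very small turning angles. Then $a$ and $b$ are close to the two endpoints of $S$. The line $ab$ separates $x$ from $o$, so it meets $\partial C$ only in $a$ and $b$. Now slide $y$ along $S$, keeping $a$, $x$ and the direction of $yb$ fixed. This moves $b$ and so changes the direction of $ab$, contrary to the hypothesis.

Take a closed arc of $\partial C$ along which the tangent turns by less than $\theta$. Any four of its points form a narrow quadrilateral. Write the arc as the graph of a strictly convex $C^1$ function $f$. For $s\ne t$, let $M(s,t)$ be the number at which $f'$ equals the slope of the chord over $s$ and $t$, and let $M(s,s)=s$. Then $M$ is continuous, symmetric and strictly increasing in each argument. Two chords are parallel exactly if their values of $M$ agree.

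Let $s_1<s_2\le s_3<s_4$, and put $t=M(s_1,s_2)$ and $t'=M(s_3,s_4)$. We claim that
\begin{equation}\label{eq:closure}
M(t,t')=M(s_2,s_3)\quad\Longrightarrow\quad M(s_1,s_4)=M(s_2,s_3).
\end{equation}
For $r_2\in[t,s_2]$, define $r_1\in[s_1,t]$, $r_3\in[s_3,t']$ and $r_4\in[t',s_4]$ by
\[M(r_1,r_2)=t,\qquad M(r_2,r_3)=M(t,t'),\qquad M(r_3,r_4)=t'.\]
These numbers exist by the intermediate value theorem and depend continuously on $r_2$. For $t<r_2<s_2$ we have $r_1<r_2<r_3<r_4$, so they give narrow quadrilaterals with three fixed directions. By hypothesis, $M(r_1,r_4)$ is constant. It equals $M(t,t')$ at $r_2=t$ and $M(s_1,s_4)$ at $r_2=s_2$. This proves~\eqref{eq:closure}.

Call a finite increasing sequence $(x_i)$ a \emph{progression} if $x_i=M(x_{i-1},x_{i+1})$ for all inner terms. Applying~\eqref{eq:closure} to $x_{i-2},x_i,x_i,x_{i+2}$ gives
\begin{equation}\label{eq:four}
M(x_{i-2},x_{i+2})=x_i=M(x_{i-1},x_{i+1}).
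\end{equation}

We \emph{refine} a progression by inserting $M(x_i,x_{i+1})$ between every two consecutive terms. The result is again a progression. To see this, let $s<x<s'$ be consecutive old terms, and put $t=M(s,x)$ and $t'=M(x,s')$. Suppose that $M(t,t')>x$. Since $M(t,x)<x$, some $s''\in(x,s')$ satisfies $M(t,M(x,s''))=x$. Then~\eqref{eq:closure} gives $M(s,s'')=x=M(s,s')$, contradicting strict monotonicity. The case $M(t,t')<x$ is symmetric.

Equation~\eqref{eq:four} for the refinement is exactly the premise of~\eqref{eq:closure} for four consecutive terms of the original progression. Hence every progression also satisfies
\begin{equation}\label{eq:three}
M(x_{i-1},x_{i+2})=M(x_i,x_{i+1}).
\end{equation}

Next we show that the points $Y_i=(x_i,f(x_i))$ lie on a conic. By~\eqref{eq:three}, we have $Y_{i+2}-Y_{i-1}=\lambda_i(Y_{i+1}-Y_i)$ with $\lambda_i>1$. Adding two consecutive equations gives
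\[(Y_{i+2}-Y_{i-2})+(Y_{i+1}-Y_{i-1})=\lambda_{i-1}(Y_i-Y_{i-1})+\lambda_i(Y_{i+1}-Y_i).\]
By~\eqref{eq:four}, the left side is parallel to $Y_{i+1}-Y_{i-1}$. The two vectors on the right are linearly independent, so $\lambda_{i-1}=\lambda_i$. Call the common value $\lambda$. Both coordinates of $Y_i$ satisfy the linear recurrence with characteristic polynomial
\[(\omega-1)\bigl(\omega^2-(\lambda-1)\omega+1\bigr).\]
If $\lambda\ne3$, they are linear combinations of the sequences $1,\omega^i,\omega^{-i}$ for some complex $\omega$. If $\lambda=3$, they are linear combinations of $1,i,i^2$. In both cases, the six monomials of degree at most two in the coordinates give sequences in a space of dimension at most five. A linear dependence among them is a conic through all the $Y_i$.

Start with the three-term progression that contains the two ends of the domain of $f$, and refine it repeatedly. The terms become dense. Otherwise, consecutive terms would converge to the ends $\alpha,\beta$ of an omitted interval, and the terms inserted between them would converge to $M(\alpha,\beta)\in(\alpha,\beta)$. No three points of the arc are collinear, so any five determine a unique conic, which is nondegenerate. Thus all refinements lie on the same conic, and so does the whole arc. Overlapping arcs give the same conic. Hence $\partial C$ lies on a nondegenerate conic, which must be an ellipse.
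\end{proof}

\section{Bounding Matchings, Blocking Sets and Paths}\label{sec:bounds}

Let $C$ be neither an ellipse nor a parallelogram. Then $\Sigma$ contains a clear vector. If $C$ has a corner, this follows from~\eqref{eq:clear} and Lemma~\ref{lem:corner-clear}. If $C$ is smooth, it follows from Lemmas~\ref{lem:seven} and~\ref{lem:ellipse}. By Lemmas~\ref{lem:spreading} and~\ref{lem:copies}, there are integers $k>\ell\ge1$ and, for every $m\ge1$, a blocked pattern $X_m$ with $mk$ sites and $m\ell$ blockers.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Applying an invertible affine map to both $C$ and $P$ does not change $G_C(P)$. So part~(a) follows from the results for disks~\cite{Dillencourt1990} and squares~\cite{Abrego2009}.

For part~(b), let $m=\lfloor n/(k+\ell)\rfloor$, and add fewer than $k+\ell$ arbitrary blockers to $X_m$ to obtain $n$ points in total. The sites form an independent set in the Delaunay graph of these points. Every edge of a matching therefore uses a blocker, so the matching has at most
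\[m\ell+k+\ell\le\Bigl(\frac12-\frac1{2(k+\ell)}\Bigr)n+k+\ell\]
edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocking}]
For part~(a), let $m=\lceil n/k\rceil$ and keep $n$ of the sites of $X_m$. They are blocked by $m\ell\le(1-1/k)n+\ell$ points.

For part~(b) we use recursive substitution, in the spirit of Moon and Moser~\cite{MoonMoser1963}. Write $X_2=(P,B)$, so that $|P|\ge|B|+2$. Let $Z_0$ be a single point, and let $Z_{j+1}=B\cup(P+\eps_jZ_j)$. Since $X_2$ stays blocked under perturbation, we can choose $\eps_j$ so small that $G_C(Z_{j+1})$ has no edge between different copies of $Z_j$. Each copy induces a subgraph of $G_C(Z_j)$.

Let $L_j$ be the largest number of vertices on a path in $G_C(Z_j)$. Removing $B$ splits a path into at most $|B|+1$ pieces, each of which lies in one copy. Hence $L_{j+1}+1\le(|B|+1)(L_j+1)$, and so $L_j\le2(|B|+1)^j$. Since $|Z_j|\ge|P|^j$, we obtain
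\[L_j\le2|Z_j|^\gamma,\qquad\text{where }\gamma=\frac{\log(|B|+1)}{\log|P|}<1.\qedhere\]
\end{proof}

Both proofs use only that certain patterns are blocked. So the examples are stable under perturbation, as claimed in the introduction.

\section{Conclusions and Open Problems}

Ellipses and parallelograms are the only convex shapes whose Delaunay graphs always have a (near-)perfect matching. There is no intermediate behavior: in general position, the worst-case number of unmatched points is either at most one or linear in $n$. We close with three questions.

Our constant $c(C)$ comes from compactness arguments, and we have no explicit value for it. What is the best constant for a given shape, such as the regular hexagon, and how does it behave as $C$ approaches a disk or a square?

Is a (near-)perfect matching guaranteed for every shape if the homothet that defines an edge may contain one further point?

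For which shapes does $G_C(P)\cup G_{-C}(P)$ always have a (near-)perfect matching? Theorem~\ref{thm:main} answers this for centrally symmetric shapes. For the triangle, it is the question about $\Theta_6$-graphs studied in~\cite{Babu2014,Biedl2019}.

\end{document}
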